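\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}
\renewcommand{\thepart}{\Roman{part}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}[theorem]{Model}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\EW}{\mathscr{E}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\Sph}{\mathsf{S}}
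\newcommand{\smin}{\sigma_{\min}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vt}{\bm{t}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vzeta}{\bm{\zeta}}
\newcommand{\vth}{\bm{\theta}}
\newcommand{\vo}{\bm{0}}
\newcommand{\mPi}{\bm{\Pi}}
\newcommand{\mGa}{\bm{\Gamma}}

\title[Universality, One Row at a Time]{Universality Laws for Randomized Dimension Reduction,\\ One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random linear map embeds a set successfully when its null space misses the set. Oymak and Tropp proved that, for a large class of matrices with independent entries, success undergoes a phase transition at the statistical dimension of the set. They also found the universal value of the restricted minimum singular value.

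This paper gives a short proof of both laws. The idea is that each row of the matrix lowers the squared Gaussian width of the set by about one. This fact comes from Bayes' rule and the calculus of convex functions of one variable. The proof needs neither the Lindeberg principle nor a Gaussian comparison inequality. It also removes the symmetry assumption, and it requires only $p>2$ moments instead of $p>4$.
\end{abstract}

\maketitle

\section{Overview of the Argument}

\noindent
The basic question about randomized dimension reduction can be put as follows.
\begin{enumerate}
\item[(Q1)] How many random linear equations does it take to eliminate every point of a set?
\end{enumerate}
Oymak \& Tropp~\cite{OT18} proved that the answer hardly depends on the distribution of the coefficients. We give a new proof of their theorem by answering an easier question.
\begin{enumerate}
\item[(Q2)] How much of a set does \emph{one} random linear equation eliminate?
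\end{enumerate}

\subsection{Technical Setting}

We measure a nonempty compact set $T\subset\R^D$ by its \emph{Gaussian width}
\[
\W(T):=\Ex\max_{\vt\in T}\,\vg\cdot\vt,\qquad\text{where $\vg$ is standard normal.}
\]
The width is monotone under inclusion, and $0\le\W(T)\le\sqrt D$ when $T$ lies in the unit ball. Let $\va\in\R^D$ have independent entries with mean zero, variance one, and bounded $p$th moments for some $p>2$. The equation $\va\cdot\vt=0$ cuts $T$ down to the section $T\cap\va^\perp$.

\subsection{A Universality Law for One Equation}

Our answer to (Q2) is that the section costs one unit of $\W^2$ on average. Roughly speaking, a subset of the unit sphere loses at least one unit, and a wide convex subset of the unit ball that contains the origin loses at most one unit. Summing these losses over the rows of a random matrix answers (Q1).

\subsection{Comparison with the Original Proof}

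The proof in~\cite{OT18} compares the random matrix with a Gaussian matrix. It dissects the set according to the positions of large coordinates, discretizes each piece, smooths the minimum, and exchanges most of the entries by Lindeberg's method. It then applies the Gaussian Minimax Theorem to a hybrid matrix and estimates the remaining non-Gaussian block. These steps are carried out once for success and again, on a dual problem, for failure. They are supported by entropy-method concentration inequalities and a norm bound for heavy-tailed matrices.

None of these ingredients appears below. Both sides of the phase transition come from Lemma~\ref{lem:drift}, an elementary statement about one random vector. The law for the restricted singular value is then a corollary of the phase transition. The only outside results are the textbook facts in Appendix~\ref{app:tools}.

\subsection{Roadmap}

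Part~\ref{part:main} states the two universality laws and discusses earlier work. Part~\ref{part:proofs} proves them from the top down. Section~\ref{sec:rows} reduces the first law to a proposition about one row, Sections~\ref{sec:section} and~\ref{sec:drift} prove that proposition, and Section~\ref{sec:lift} deduces the second law.

\subsection{Notation}

Vectors and matrices are bold, and $\norm{\cdot}$ is the Euclidean norm. The unit ball and sphere of $\R^D$ are $\Ball^D$ and $\Sph^{D-1}$. We put $(s)_\pm:=\max\{\pm s,0\}$ and $\va^\perp:=\{\vt:\va\cdot\vt=0\}$. The vector $\vg$ is standard normal and independent of the random matrices, and $\Ex_{\vg}$ averages over $\vg$ alone.

\part{Main Results}\label{part:main}

\section{The Random Matrix Model}

\begin{model}[$p$-Moment Model]\label{mod}
Let $p>2$ and $\nu\ge1$. A random matrix or vector follows this model when it has three properties.
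\begin{itemize}
\item \textbf{Independence.} Its entries are independent, with possibly different laws.
\item \textbf{Standardization.} Every entry $X$ satisfies $\Ex X=0$ and $\Ex X^2=1$.
\item \textbf{Bounded Moments.} Every entry $X$ satisfies $\Ex|X|^p\le\nu^p$.
\end{itemize}
\end{model}

\noindent
The model in~\cite{OT18} is the special case where $p>4$ and the entries are symmetric.

\section{A Universality Law for the Embedding Dimension}

\subsection{The Statistical Dimension Functional}

Let $E\subset\R^D\setminus\{\vo\}$ be nonempty and compact, and write $\vth(\vt):=\vt/\norm{\vt}$. The set $\vth(E)$ is \emph{spherically convex} if the closed cone $\{\alpha\vt:\alpha\ge0,\ \vt\in E\}$ is convex. The \emph{statistical dimension} of $E$ is
\[
\delta(E):=\Ex\Big(\max_{\vt\in\vth(E)}\vg\cdot\vt\Big)_+^2\in[0,D].
\]
Jensen's inequality and the variance bound in Fact~\ref{fact:gauss} give
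\begin{equation}\label{eq:delta-w}
\W(\vth(E))^2\le\delta(E)\le\W(\vth(E))^2+1.
\end{equation}

\subsection{Theorem~\ref{thm:embed}: Universality of the Embedding Dimension}

\begin{bigthm}[Universality of the Embedding Dimension]\label{thm:embed}
Let $p>2$, $\nu\ge1$, $\eps\in(0,1)$, and $0<\kappa<p/2-1$. There are positive numbers $N$ and $c$, depending only on these parameters, with the following property. Assume that
\begin{itemize}
\item $D\ge N$;
\item $E\subset\R^D\setminus\{\vo\}$ is nonempty and compact;
\item $\mPi$ is a $d\times D$ matrix from Model~\ref{mod}.
\end{itemize}
Then
\begin{equation}\tag{a}
d\ge\delta(E)+\eps D\quad\text{implies}\quad\Prob{\vo\notin\mPi(E)}\ge1-\e^{-cD}.
\end{equation}
When $\vth(E)$ is spherically convex, it also holds that
\begin{equation}\tag{b}
d\le\delta(E)-\eps D\quad\text{implies}\quad\Prob{\vo\in\mPi(E)}\ge1-D^{-\kappa}.
\end{equation}
\end{bigthm}

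This statement contains~\cite[Thm.~I]{OT18}. That theorem takes $p>4$ and $\delta(E)\ge\varrho D$, assumes $d\ge(1+\eps)\delta(E)$ or $d\le(1-\eps)\delta(E)$, and bounds the exceptional probability by $\mathrm{C}_pD^{1-p/4}$. To recover it with $\mathrm{C}_p=1$, replace $\eps$ by $\eps\varrho$, set $\kappa=p/4-1$, and enlarge $N$ so that $\e^{-cD}\le D^{-\kappa}$.

\begin{remark}[Prior Work]
For Gaussian matrices, (a) is due to Gordon~\cite{Gor88} and (b) to Amelunxen et al.~\cite{ALMT14}. Bayati et al.~\cite{BLM15} proved universality for $\ell_1$ minimization. For arbitrary sets, the only earlier proof known to us is the one in~\cite{OT18}.

Later universality theorems have different scopes. Abbasi et al.~\cite{ASH19} allow dependence within rows and treat recovery with separable convex penalties. Han \& Shen~\cite{HS23} use Lindeberg's method to compare min--max problems over index sets that obey an $\ell_\infty$ bound. Misiakiewicz \& Wen~\cite{MW26} locate the threshold for ellipsoid fitting. As in~\cite{OT18}, they split off a localized part, replace the rest by a Gaussian model, and apply Gordon's inequalities.
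\end{remark}

\subsection{Theorem~\ref{thm:embed}: Proof Strategy}

Here is an informal account of why one row costs one unit. Let $h$ be the support function of $T$, let $\vx(\vz)\in T$ attain $h(\vz)$, and put $w:=\W(T)$. The support function of $T\cap\va^\perp$ at $\vg$ is at most $\inf_y h(\vg+y\va)$, with equality for convex $T$. The convex function $y\mapsto h(\vg+y\va)$ has slope
\[
\xi(y)=\va\cdot\vx(\vz),\qquad\text{where }\vz=\vg+y\va.
\]
Regard $\vz$ as a very noisy observation of $\va$. Conditioning on $\vz$ moves the mean of $\va$ to about $y\vz$, and it barely changes the fluctuations. Since $\vz\cdot\vx(\vz)=h(\vz)\approx w$, the slope $\xi(y)$ is distributed almost like $\xi(0)+yw$.

The fall of a convex function to its minimum is an integral of the positive and negative parts of its slope. Its expectation therefore involves only the law of $\xi(y)$ for each separate $y$, and we obtain
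\[
\Ex\Big[h(\vg)-\inf_yh(\vg+y\va)\Big]\approx\int_0^\infty\Ex\big(|\xi(0)|-yw\big)_+\dd y=\frac{\Ex\xi(0)^2}{2w}.
\]
The variable $\xi(0)$ may be far from Gaussian. This does no harm, because only its second moment $\Ex\norm{\vx(\vg)}^2$ enters, and that equals one for a subset of the sphere. For this reason, vectors with large coordinates need no special treatment.

\begin{remark}[Related Work]
Several ideas are borrowed. Tracking a potential while rows arrive one at a time is the method of Batson et al.~\cite{BSS12}, which was adapted to the extreme eigenvalues of random matrices in~\cite{SV13,CT18}. It is also the viewpoint of the cavity method. For a convex cone and a Gaussian row, the unit loss reflects the conic Crofton formula; see~\cite{ALMT14}. That a small exponential tilt acts like a shift is familiar from Le Cam's third lemma~\cite[Chap.~6]{vdV98} and from Gaussian channels at low signal-to-noise ratio~\cite{GSV05}. Section~\ref{sec:drift} ends with the standard second moment calculation for Gaussian mixtures~\cite{IS03}. The contributions here are the use of the width as the potential, the calculation of its decrement, and the reduction in Section~\ref{sec:lift}.
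\end{remark}

\section{A Universality Law for the Restricted Minimum Singular Value}

\subsection{The Excess Width Functional}

Following~\cite{OT18}, define the \emph{restricted minimum singular value} and the \emph{$d$-excess width} of a nonempty compact set $E$ by
\[
\smin(\mPi;E):=\min_{\vt\in E}\norm{\mPi\vt}
\qquad\text{and}\qquad
\EW_d(E):=\Ex\min_{\vt\in E}\big(\sqrt d\,\norm{\vt}+\vg\cdot\vt\big).
\]

\subsection{Theorem~\ref{thm:rsv}: Universality of the Restricted Minimum Singular Value}

\begin{bigthm}[Universality of the Restricted Minimum Singular Value]\label{thm:rsv}
Let $p>2$, $\nu\ge1$, $\lambda,\varrho,\eps\in(0,1)$, and $0<\kappa<p/2-1$. There are positive numbers $N$ and $c$, depending only on these parameters, with the following property. Assume that
\begin{itemize}
\item $D\ge N$ and $d\ge\lambda D$;
\item $E\subset\Ball^D$ is nonempty and compact, with $\EW_d(E)\ge\varrho\sqrt d$;
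\item $\mPi$ is a $d\times D$ matrix from Model~\ref{mod}.
\end{itemize}
Then
\begin{equation}\tag{a}
\Prob{\smin(\mPi;E)\ge(1-\eps)\,\EW_d(E)}\ge1-\e^{-cD}.
\end{equation}
When $E$ is convex, it also holds that
\begin{equation}\tag{b}
\Prob{\smin(\mPi;E)\le(1+\eps)\,\EW_d(E)}\ge1-D^{-\kappa}.
\end{equation}
\end{bigthm}

For $p>4$, the choice $\kappa=p/4-1$ gives~\cite[Thm.~II]{OT18}, without its hypothesis $d\le D^{6/5}$.

\begin{remark}[Prior Work]
The Gaussian case is due to~\cite{Gor88,Sto13,TOH15}. For the whole sphere and identically distributed entries, Tikhomirov~\cite{Tik15} identified the limit under a second moment assumption alone. The intermediate results of~\cite{OT18} also provide polynomial error terms, which are not part of their two main theorems. We do not track such rates.
\end{remark}

\subsection{Theorem~\ref{thm:rsv}: Proof Strategy}

In~\cite{OT18}, success of the embedding is deduced from a bound on $\smin$. We argue in the opposite direction. A Gaussian matrix $\mGa$ with many columns maps a ball onto a set that is nearly a ball. Hence an inequality $\norm{\mPi\vt}\le\sigma$ is nearly equivalent to an equation $\mPi\vt+\mGa\vv=\vo$ with a slack variable $\vv$ in a small ball. Theorem~\ref{thm:embed} decides whether this equation has a solution.

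\part{Proofs of the Universality Laws}\label{part:proofs}

\section{The Effect of One Row}\label{sec:rows}

\subsection{Proposition~\ref{prop:row}: Main Technical Result}

\begin{proposition}[One Row Costs One Unit]\label{prop:row}
Let $p>2$, $\nu\ge1$, $\eta\in(0,1)$, and $1<q<p/2$. There are numbers $M,N\ge1$, depending only on these parameters, such that the following holds whenever $D\ge N$ and $\va\in\R^D$ follows Model~\ref{mod}.
\begin{enumerate}
\item[(a)] Define $V(S):=(\W(S)+\eta\sqrt D)^2$, with $V(\emptyset):=-\infty$. For every nonempty compact $T\subset\Sph^{D-1}$,
\[
\Ex\min\big\{V(T)-V(T\cap\va^\perp),\ M\big\}\ge1-\eta.
\]
\item[(b)] Let $T\subset\Ball^D$ be compact and convex, with $\vo\in T$ and $\W(T)\ge\eta\sqrt D$. Then the nonnegative variable $Z:=\W(T)^2-\W(T\cap\va^\perp)^2$ satisfies
\[
\Ex Z\le1+\eta\qquad\text{and}\qquad\Ex Z^q\le M.
\]
\end{enumerate}
\end{proposition}

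The proof appears in Section~\ref{sec:section}. We first derive Theorem~\ref{thm:embed}. Set $\eta:=\eps/10$, fix $q\in(\kappa+1,p/2)$, and take $D$ large. Let $\va_1,\dots,\va_d$ be the rows of $\mPi$. Given a set $T_0$, define
\[
T_i:=T_{i-1}\cap\va_i^\perp\qquad\text{for }i=1,\dots,d.
\]
The row $\va_i$ is independent of the earlier rows, which determine $T_{i-1}$. Thus Proposition~\ref{prop:row} applies conditionally at each step.

\subsection{Proof of Theorem~\ref{thm:embed}(a) from Proposition~\ref{prop:row}}

Take $T_0:=\vth(E)$. Put $Y_i:=\min\{V(T_{i-1})-V(T_i),M\}$ if $T_{i-1}\neq\emptyset$, and put $Y_i:=M$ otherwise. Then $0\le Y_i\le M$, and the conditional mean of $Y_i$ is at least $1-\eta$.

Suppose that $\vo\in\mPi(E)$. Then every $T_i$ is nonempty. Telescoping and~\eqref{eq:delta-w} give
\[
\sum_{i=1}^dY_i\le V(T_0)\le\delta(E)+3\eta D\le(1-3\eta)d-\eta D.
\]
The last step holds because $(1-3\eta)(\delta(E)+\eps D)\ge\delta(E)+\eps D-6\eta D$. By Fact~\ref{fact:chernoff}, this event has probability at most $\e^{-\eta^2D/M}$. \qed

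\subsection{Proof of Theorem~\ref{thm:embed}(b) from Proposition~\ref{prop:row}}

Take $T_0:=\{\alpha\vt:0\le\alpha\le1,\ \vt\in\vth(E)\}$. This set is compact and convex, and its support function at $\vg$ is $(\max_{\vt\in\vth(E)}\vg\cdot\vt)_+$. Hence $\W(T_0)^2\ge\delta(E)-1$ by Fact~\ref{fact:gauss}. Put $Z_i:=\W(T_{i-1})^2-\W(T_i)^2$ if $\W(T_{i-1})\ge\eta\sqrt D$, and put $Z_i:=0$ otherwise. The conditional mean of $Z_i$ is at most $1+\eta$, and $\Ex Z_i^q\le M$.

Suppose that $\vo\notin\mPi(E)$. Then $T_d=\{\vo\}$, so the widths eventually fall below $\eta\sqrt D$. Since $d\le\delta(E)-10\eta D\le D$,
\[
\sum_{i=1}^dZ_i\ge\delta(E)-1-\eta^2D\ge(1+3\eta)d+\eta D.
\]
Let $R:=D/\log^2D$. Either some $Z_i$ exceeds $R$, or the variables $\min\{Z_i,R\}$ obey the same inequality. Markov's inequality and Fact~\ref{fact:chernoff} yield
\[
\Prob{\vo\notin\mPi(E)}\le DMR^{-q}+\e^{-\eta^2D/R}=MD^{1-q}\log^{2q}D+\e^{-\eta^2\log^2D}.
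\]
Because $q-1>\kappa$, this is at most $D^{-\kappa}$ for large $D$. \qed

\section{Proposition~\ref{prop:row}: The Width of a Section}\label{sec:section}

In this section and the next, $T\subset\Ball^D$ is nonempty and compact, and $D$ is large. Fix $\gamma\in(0,1/2)$, depending only on $p$ and $q$, so that
\begin{equation}\label{eq:gamma}
p(1/2-\gamma)>q.
\end{equation}
The constants $C$ and those in $O(\cdot)$ depend only on $p,\nu,\eta,q$. The notation $o(\cdot)$ refers to $D\to\infty$ with all parameters fixed. It is uniform over the set $T$, the law of $\va$, and the stated ranges of $y$ and $r$.

\subsection{Proposition~\ref{prop:row}: Reduction to One Variable}

Define the $1$-Lipschitz function $h(\vz):=\max_{\vt\in T}\vz\cdot\vt$. Let $\vx(\vz)\in T$ be a Borel choice of maximizer, say the lexicographically smallest one. Write
\[
w:=\W(T),\qquad\xi(y):=\va\cdot\vx(\vg+y\va),\qquad\xi:=\xi(0).
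\]
Conditioning on $\vg$ and using Fact~\ref{fact:mz}, we have
\begin{equation}\label{eq:xi}
\Ex\xi^2=\Ex\norm{\vx(\vg)}^2\le1\qquad\text{and}\qquad\Ex|\xi|^p\le C.
\end{equation}
For $0<r\le\infty$, set
\[
\Lambda_r:=\int_0^r\big[(\xi(y))_-+(\xi(-y))_+\big]\dd y,\qquad\Lambda:=\Lambda_\infty.
\]
The number $\xi(y)$ is a subgradient of the convex function $y\mapsto h(\vg+y\va)$. In particular, $\xi(y)$ is nondecreasing in $y$, so the integrand is at most $|\xi|$. Moreover, $\Lambda$ is the total fall of this convex function from $y=0$ to its infimum. Since $\vg\cdot\vt=(\vg+y\va)\cdot\vt$ for $\vt\in\va^\perp$,
\begin{equation}\label{eq:dual}
\sup_{\vt\in T\cap\va^\perp}\vg\cdot\vt\ \le\ \inf_{y\in\R}h(\vg+y\va)\ =\ h(\vg)-\Lambda.
\end{equation}
When $T$ is convex, equality holds by Fact~\ref{fact:minimax}.

\subsection{Proposition~\ref{prop:row}: The Drift of the Slope}

The first part of the next lemma says that $\xi(y)$ drifts at speed $w$. The second part is a cruder estimate over a longer range, which is needed only for Proposition~\ref{prop:row}(b).

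\begin{lemma}[Proposition~\ref{prop:row}: Drift]\label{lem:drift}
In the setting above, the following statements hold.
\begin{enumerate}
\item[(i)] Fix $L>0$ and a bounded Lipschitz function $\Phi:\R\to\R$. For $|y|\le L/\sqrt D$,
\[
\Ex\Phi(\xi(y))=\Ex\Phi(\xi+yw)+o(1).
\]
\item[(ii)] Assume that $w\ge\eta\sqrt D$ and $0<|y|\le D^{-\gamma}$. Define $\vb\in\R^D$ by
\begin{equation}\label{eq:b}
b_j:=a_j\,\mathbf{1}\{|ya_j|\le(\log D)^{-3}\}.
\end{equation}
Then, for $\vv=\va$ and for $\vv=\vb$,
\[
\Prob{\,|\vv\cdot\vx(\vg+y\vb)-yw|\ge|y|w\,}\le C\,(|y|w)^{-p}.
\]
\end{enumerate}
\end{lemma}

We prove the lemma in Section~\ref{sec:drift}. Part (i) implies that, for each fixed $L$,
\begin{equation}\label{eq:mean}
\Ex\Lambda_r=\int_0^r\Ex\big(|\xi|-yw\big)_+\dd y+o(D^{-1/2})\qquad\text{when }0<r\le L/\sqrt D.
\end{equation}
Indeed, for $y\ge0$ we have $(|\xi|-yw)_+=(\xi+yw)_-+(\xi-yw)_+$. These two terms, like the two terms in the integrand of $\Lambda_r$, are at most $|\xi|$. Capping any of the four at a level $A$ changes its expectation by at most $\Ex(|\xi|-A)_+\le1/A$. Apply (i) with $\Phi(s)=\min\{(s)_\mp,A\}$, let $D\to\infty$, and then let $A\to\infty$.

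\subsection{Proof of Proposition~\ref{prop:row}(a)}

Here $T\subset\Sph^{D-1}$, so $\Ex\xi^2=1$. Put $\bar w:=w+\eta\sqrt D$, which lies between $\eta\sqrt D$ and $2\sqrt D$. For a constant $L$, define
\[
X:=2\bar w\,\Ex_{\vg}\Lambda_{L/\bar w}.
\]
Use~\eqref{eq:mean} with $w\le\bar w$, and then use~\eqref{eq:xi}:
\[
\Ex X\ge2\int_0^L\Ex(|\xi|-s)_+\dd s-o(1)=\Ex\xi^2-\Ex(|\xi|-L)_+^2-o(1)\ge1-CL^{2-p}-o(1).
\]
Also $0\le X\le2L\Ex_{\vg}|\xi|$, so $\Ex X^2\le4L^2$. Thus $Y:=\min\{X,M\}$ satisfies $\Ex Y\ge\Ex X-4L^2/M$. Choose first $L$ and then $M$ so large that $\Ex Y\ge1-\eta/2-o(1)$.

If $T\cap\va^\perp$ is nonempty, we average~\eqref{eq:dual} over $\vg$ to get
\[
0\le\W(T\cap\va^\perp)+\eta\sqrt D\le\bar w-\frac{Y}{2\bar w}.
\]
Squaring gives $V(T)-V(T\cap\va^\perp)\ge Y-M^2/(4\eta^2D)$. The same bound is trivial when the section is empty. Its right-hand side is at most $M$, so the claim follows by taking expectations. \qed

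\subsection{Proof of Proposition~\ref{prop:row}(b)}

Now~\eqref{eq:dual} is an equality, so $0\le Z\le2w\Ex_{\vg}\Lambda$. By Jensen's inequality, it is enough to show that
\begin{equation}\label{eq:goal}
\Ex(w\Lambda)^q\le C\qquad\text{and}\qquad2w\Ex\Lambda\le1+\eta.
\end{equation}

We begin with the moment bound. Let $0<y\le D^{-\gamma}$, define $\vb$ by~\eqref{eq:b}, and put $\vx_\pm:=\vx(\vg\pm y\vb)$. By Lemma~\ref{lem:drift}(ii), outside an event of probability $C(yw)^{-p}$, the four numbers $\pm\va\cdot\vx_\pm$ and $\pm\vb\cdot\vx_\pm$ all lie in $(0,2yw)$. In that case, the segment from $\vx_-$ to $\vx_+$ contains a point of $T\cap\va^\perp$. Adding the optimality conditions $(\vg\pm y\vb)\cdot(\vx_\pm-\vx(\vg))\ge0$ gives
\[
\big(h(\vg)-\vg\cdot\vx_+\big)+\big(h(\vg)-\vg\cdot\vx_-\big)\le y\,\vb\cdot(\vx_+-\vx_-)\le4y^2w.
\]
Both summands are nonnegative. Hence $\vg\cdot\vt\ge h(\vg)-4y^2w$ on the whole segment, and so $\Lambda\le4y^2w$. With $s=yw$, we have proved that
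\[
\Prob{w\Lambda>4s^2}\le Cs^{-p}\qquad\text{for }0<s\le s_0:=\eta D^{1/2-\gamma}.
\]
Since $\vo\in T\cap\va^\perp$, we always have $w\Lambda\le w\,h(\vg)\le\sqrt D\norm{\vg}$. Therefore,
\[
\Ex(w\Lambda)^q\le\Ex\min\{w\Lambda,4s_0^2\}^q+(2D)^q\,Cs_0^{-p}+\Ex\big[(\sqrt D\norm{\vg})^q\,\mathbf{1}\{\norm{\vg}>2\sqrt D\}\big].
\]
The first term is bounded because $2q<p$. The second is $o(1)$ by~\eqref{eq:gamma}, and the third is $o(1)$ by Fact~\ref{fact:gauss}. This proves the first half of~\eqref{eq:goal}.

For the mean, fix $L>1$ and set $r:=L/w$. By~\eqref{eq:mean} and~\eqref{eq:xi},
\[
2w\Ex\Lambda_r\le\Ex\xi^2+o(1)\le1+o(1).
\]
By monotonicity, $\Lambda=\Lambda_r$ unless $\xi(r)<0$ or $\xi(-r)>0$. Lemma~\ref{lem:drift}(i) with $\Phi(s)=\min\{(1\mp s)_+,1\}$ bounds the probability of this exception by
\[
\Prob{|\xi|>L-1}+o(1)\le(L-1)^{-2}+o(1).
\]
H\"older's inequality and the moment bound now give
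\[
2w\Ex\Lambda\le1+o(1)+C\big((L-1)^{-2}+o(1)\big)^{1-1/q}.
\]
The constant $C$ does not depend on $L$. Choose $L$ large to obtain the second half of~\eqref{eq:goal}. \qed

\section{Lemma~\ref{lem:drift}: Conditioning on a Noisy Observation}\label{sec:drift}

Replacing $\va$ by $-\va$ if necessary, we may assume in both parts that $0<y\le D^{-\gamma}$. Write $\ell:=\log D$, define $\vb$ by~\eqref{eq:b}, and put
\[
\vz:=\vg+y\vb.
\]

\subsection{Lemma~\ref{lem:drift}: The Conditional Law of the Row}

The truncation level $B:=1/(y\ell^3)$ is at least $D^\gamma/\ell^3$. Hence $\Ex[a_j^2\mathbf{1}\{|a_j|>B\}]\le\nu^pB^{2-p}\le\ell^{-4}$, which gives
\begin{equation}\label{eq:bmom}
|\Ex b_j|\le\ell^{-4}/B=y/\ell\qquad\text{and}\qquad1-\ell^{-4}\le\Ex b_j^2\le1.
\end{equation}
Introduce the set of typical observations
\[
G:=\big\{\vzeta\in\R^D:\ \norm{\vzeta}_\infty\le\ell\ \text{ and }\ |h(\vzeta)-w|\le\sqrt D/\ell\big\}.
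\]
We always have $\norm{\vz-\vg}_\infty\le\ell^{-3}$, and so $|h(\vz)-h(\vg)|\le\sqrt D/\ell^3$. By Fact~\ref{fact:gauss},
\begin{equation}\label{eq:G}
\Prob{\vz\notin G}\le2D\e^{-\ell^2/8}+2\e^{-D/(8\ell^2)}\le D^{-p}.
\end{equation}

Fix $\vzeta\in G$, and let $\mu_j$ be the law of $a_j$. The pairs $(a_j,z_j)$ are independent, so the entries $a_j$ remain independent given $\vz=\vzeta$. By Bayes' rule, the conditional law of $a_j$ has density
\[
\rho_j:=\frac{\e^{u_j}}{\Ex\e^{u_j}}\quad\text{with respect to $\mu_j$},\qquad\text{where }u_j:=yb_j\big(\zeta_j-yb_j/2\big).
\]
In this formula $\vzeta$ is fixed, and $b_j$ is regarded as a function of $a_j$. Since $|u_j|\le2\ell^{-2}$, we have the pointwise estimates
\begin{equation}\label{eq:rho}
\rho_j=1+O(\ell^{-2})\qquad\text{and}\qquad\e^{u_j}=1+yb_j\big(\zeta_j+O(1/\ell)\big).
\end{equation}
Let $\vv$ be $\va$ or $\vb$. In both cases $v_jb_j=b_j^2$, so~\eqref{eq:bmom} and~\eqref{eq:rho} give
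\[
\Ex[v_j\e^{u_j}]=\Ex v_j+y\Ex\big[b_j^2\big(\zeta_j+O(1/\ell)\big)\big]=y\big(\zeta_j+O(1/\ell)\big).
\]
Dividing by $\Ex\e^{u_j}=1+O(\ell^{-2})$, we find that $\Ex[v_j\mid\vz=\vzeta]=y(\zeta_j+O(1/\ell))$. Take the inner product with $\vx(\vzeta)\in\Ball^D$, and recall that $\vzeta\cdot\vx(\vzeta)=h(\vzeta)$. This yields the drift:
\begin{equation}\label{eq:drift}
\Ex\big[\vv\cdot\vx(\vz)\mid\vz=\vzeta\big]=yw+O\big(y\sqrt D/\ell\big)\qquad\text{for }\vzeta\in G.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:drift}(ii)}

Since $w\ge\eta\sqrt D$, the error in~\eqref{eq:drift} is at most $yw/2$. Given $\vz=\vzeta\in G$, the entries $v_j$ are independent, and their $p$th absolute moments are at most $2\nu^p$ by~\eqref{eq:rho}. Fact~\ref{fact:mz} bounds the conditional $p$th absolute central moment of $\vv\cdot\vx(\vz)$ by $C$. Markov's inequality and~\eqref{eq:G} give
\[
\Prob{|\vv\cdot\vx(\vz)-yw|\ge yw}\le C(yw)^{-p}+D^{-p}.
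\]
The first term absorbs the second because $yw\le D$. \qed

\subsection{Proof of Lemma~\ref{lem:drift}(i)}

Now $y\le L/\sqrt D$. We construct a copy $\va'$ of $\va$ that is independent of $\vz$. Given $\vz=\vzeta\in G$, couple $a_j\sim\rho_j\mu_j$ with $a_j'\sim\mu_j$ so that they agree with maximal probability, independently for each $j$. On the event that they differ, they are distributed according to the measures $(\rho_j-1)_\pm\,\mu_j$. Thus, by~\eqref{eq:rho},
\[
\Ex\big[(a_j-a_j')^2\mid\vz=\vzeta\big]\le2\int s^2\,|\rho_j(s)-1|\,\mu_j(\mathrm{d}s)=O(\ell^{-2}).
\]
When $\vz\notin G$, let $\va'$ be a fresh copy of $\va$. In all cases, the conditional law of $\va'$ given $\vz$ is the original law of $\va$, as required.

Given $\vz=\vzeta\in G$, the variable $(\va-\va')\cdot\vx(\vz)$ has mean $yw+O(L/\ell)$ by~\eqref{eq:drift}. It is a sum of independent terms, so its variance is $O(\ell^{-2})$. Since $\Phi$ is bounded and Lipschitz, \eqref{eq:G} implies that
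\begin{equation}\label{eq:couple}
\Ex\Phi\big(\va\cdot\vx(\vz)\big)=\Ex\Phi\big(\va'\cdot\vx(\vz)+yw\big)+o(1).
\end{equation}
The left-hand side equals $\Ex\Phi(\xi(y))+o(1)$, because $\Prob{\va\ne\vb}\le D(\nu y\ell^3)^p=o(1)$ when $p>2$.

It remains to replace $\vz$ by $\vg$ on the right-hand side. The density of $\vz$ with respect to the law of $\vg$ is $f(\vzeta)=\Ex\exp(y\,\vb\cdot\vzeta-y^2\norm{\vb}^2/2)$. Let $\tilde{\vb}$ be an independent copy of $\vb$. Compute the Gaussian integral, and use~\eqref{eq:bmom} together with the bound $\e^s\le1+s+s^2$ for $|s|\le1$:
\[
\Ex f(\vg)^2=\prod_{j=1}^D\Ex\e^{y^2b_j\tilde b_j}\le\prod_{j=1}^D\big(1+y^2(\Ex b_j)^2+y^4\big)\le\e^{2Dy^4}=1+o(1).
\]
Since $\Ex f(\vg)=1$, it follows that $\Ex|f(\vg)-1|=o(1)$. So the laws of $(\vz,\va')$ and $(\vg,\va)$ are within $o(1)$ in total variation, and the right-hand side of~\eqref{eq:couple} equals $\Ex\Phi(\xi+yw)+o(1)$. \qed

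\medskip
This completes the proof of Theorem~\ref{thm:embed}.

\section{Proof of Theorem~\ref{thm:rsv} from Theorem~\ref{thm:embed}}\label{sec:lift}

\subsection{Theorem~\ref{thm:rsv}: Adding Slack Variables}

Abbreviate $\EW:=\EW_d(E)$. Testing the minimum at a single point shows that $\EW\le\sqrt d\,\norm{\vt}$ for every $\vt\in E$. Hence $\vo\notin E$ and $\EW\le\sqrt d$. With $C_0$ from Fact~\ref{fact:wide}, define
\[
\tau:=\eps\varrho/16,\qquad m:=\lceil(C_0/\tau)^2d\rceil,\qquad\sigma_\pm:=(1\pm\eps/2)\,\EW,\qquad S_\pm:=E\times\frac{\sigma_\pm}{\sqrt m}\Ball^m.
\]
The radii $\sigma_\pm/\sqrt m$ are at most $2\tau$. Thus each point $\vs=(\vt,\vv)\in S_\pm$ satisfies $0<\norm{\vt}\le\norm{\vs}\le\norm{\vt}+2\tau\le2$. Replace $\norm{\vs}$ by $\norm{\vt}$ in the excess width, and minimize over $\vt$ and $\vv$ separately. Since $\sqrt m-1\le\W(\Ball^m)\le\sqrt m$, we get
\[
\big|\EW_d(S_\pm)-(\EW-\sigma_\pm)\big|\le2\tau\sqrt d+2\tau\le4\tau\sqrt d.
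\]
As $\eps\EW/2\ge8\tau\sqrt d$, it follows that
\begin{equation}\label{eq:signs}
\EW_d(S_-)\ge4\tau\sqrt d\qquad\text{and}\qquad\EW_d(S_+)\le-4\tau\sqrt d.
\end{equation}

\subsection{Theorem~\ref{thm:rsv}: Finding the Statistical Dimension}

Let $S$ be either set, and put $H:=\max_{\vs\in S}\vg\cdot\vth(\vs)$. Because $0<\norm{\vs}\le2$ on $S$,
\[
-2(H-\sqrt d)_+\le\min_{\vs\in S}\,\norm{\vs}\big(\sqrt d-\vg\cdot\vth(\vs)\big)\le2(\sqrt d-H)_+.
\]
The middle term has mean $\EW_d(S)$ by the symmetry of $\vg$. Fact~\ref{fact:gauss} gives $\Ex|H-\Ex H|\le1$, so
\[
-2\big(\W(\vth(S))-\sqrt d\big)_+-2\le\EW_d(S)\le2\big(\sqrt d-\W(\vth(S))\big)_++2.
\]
The number $d\ge\lambda N$ is large, so~\eqref{eq:signs} implies $\W(\vth(S_-))\le(1-\tau)\sqrt d$ and $\W(\vth(S_+))\ge(1+\tau)\sqrt d$. By~\eqref{eq:delta-w},
\begin{equation}\label{eq:gap}
d\ge\delta(S_-)+\tau d\qquad\text{and}\qquad d\le\delta(S_+)-\tau d.
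\end{equation}

\subsection{Theorem~\ref{thm:rsv}: Applying the Phase Transition}

Let $\mGa$ be a $d\times m$ standard normal matrix, independent of $\mPi$. The matrix $[\,\mPi\ \ \mGa\,]$ follows Model~\ref{mod}, with $\nu$ replaced by $\max\{\nu,\sqrt p\}$. Since $D\le d/\lambda$, we have $\tau d\ge\eps'(D+m)$ for some $\eps'\in(0,1)$ that depends only on $\lambda$ and $\tau$. In view of~\eqref{eq:gap}, Theorem~\ref{thm:embed} applies in dimension $D+m$, with $\eps'$ and a fixed $\kappa'\in(\kappa,p/2-1)$. By Fact~\ref{fact:wide}, except with probability $2\e^{-d}$,
\begin{equation}\label{eq:balls}
(1-\tau)\Ball^d\subset m^{-1/2}\,\mGa(\Ball^m)\subset(1+\tau)\Ball^d.
\end{equation}

Except with probability $\e^{-cD}$, no point $(\vt,\vv)\in S_-$ solves $\mPi\vt+\mGa\vv=\vo$. The first inclusion in~\eqref{eq:balls} then forces
\[
\smin(\mPi;E)>(1-\tau)\sigma_-\ge(1-\eps)\,\EW.
\]
If $E$ is convex, then $S_+$ is convex, so $\vth(S_+)$ is spherically convex. Except with probability $D^{-\kappa'}$, some point of $S_+$ solves the same equation. The second inclusion in~\eqref{eq:balls} then gives
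\[
\smin(\mPi;E)\le(1+\tau)\sigma_+\le(1+\eps)\,\EW.
\]
Finally, absorb the probability $2\e^{-d}\le2\e^{-\lambda D}$ by decreasing $c$ and increasing $N$. \qed

\part{Back Matter}

\appendix

\section{Tools from Probability and Convexity}\label{app:tools}

\begin{fact}[Gaussian Concentration {\cite[Thms.~3.20 and 5.6]{BLM13}}]\label{fact:gauss}
If $f$ is $1$-Lipschitz, then $\operatorname{Var}f(\vg)\le1$, and $\Prob{|f(\vg)-\Ex f(\vg)|\ge s}\le2\e^{-s^2/2}$ for all $s\ge0$.
\end{fact}

The next bound is the Marcinkiewicz--Zygmund inequality~\cite[Chap.~15]{BLM13}, followed by the triangle inequality in $L_{p/2}$.

\begin{fact}[Moments of a Weighted Sum]\label{fact:mz}
Let $p\ge2$, let $X_1,\dots,X_D$ be independent and centered, and let $\vx\in\Ball^D$. Then $\Ex|\sum_jx_jX_j|^p\le C_p\max_j\Ex|X_j|^p$, where $C_p$ depends only on $p$.
\end{fact}

\begin{fact}[Minimax Theorem {\cite{Sio58}}]\label{fact:minimax}
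Let $T\subset\R^D$ be nonempty, compact, and convex. If $F:\R^D\times\R\to\R$ is affine in each argument, then $\sup_{\vt\in T}\inf_{y\in\R}F(\vt,y)=\inf_{y\in\R}\sup_{\vt\in T}F(\vt,y)$.
\end{fact}

\begin{fact}[Chernoff Bound for Adapted Sums]\label{fact:chernoff}
Let $Y_1,\dots,Y_d\in[0,R]$ be adapted to a filtration $(\mathscr{F}_i)$. Let $\eta\in(0,1)$ and $s\ge0$.
\begin{itemize}
\item If $\Ex[Y_i\mid\mathscr{F}_{i-1}]\ge1-\eta$ for all $i$, then $\Prob{\sum_iY_i\le(1-3\eta)d-s}\le\e^{-\eta s/R}$.
\item If $\Ex[Y_i\mid\mathscr{F}_{i-1}]\le1+\eta$ for all $i$, then $\Prob{\sum_iY_i\ge(1+3\eta)d+s}\le\e^{-\eta s/R}$.
\end{itemize}
\end{fact}

\begin{proof}
Put $\beta:=\eta/R$, so that $\e^{\pm\beta Y_i}\le1\pm\beta(1\pm\eta)Y_i$. Take the lower signs in the first case and the upper signs in the second. Successive conditioning gives
\[
\Ex\e^{\pm\beta\sum_iY_i}\le\e^{\pm\beta(1\pm\eta)^2d}\le\e^{\pm\beta(1\pm3\eta)d}.
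\]
Apply Markov's inequality.
\end{proof}

The last fact is used only for Theorem~\ref{thm:rsv}. Any value of the constant suffices, so the elementary covering bound is enough.

\begin{fact}[Wide Gaussian Matrices {\cite[Thm.~5.39]{Ver12}}]\label{fact:wide}
There is a universal constant $C_0\ge1$ with the following property. For $m\ge d$, with probability at least $1-2\e^{-d}$, all $d$ singular values of a $d\times m$ standard normal matrix lie within $C_0\sqrt d$ of $\sqrt m$.
\end{fact}

\end{document}
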